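\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\ksw{\mathrel{\hat{\equiv}}}
\def\row{\mathfrak{row}}
\def\lis{\operatorname{lis}}
\def\lds{\operatorname{lds}}
\def\rev{\mathrm{rev}}

\begin{document}
\title{The collapse of $K$-Knuth equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch and Samuel showed that $K$-theoretic jeu de taquin is governed by the $K$-Knuth relations, and its shifted version by the weak $K$-Knuth relations.
We determine the logarithmic order of the largest classes of both relations.
A single class can contain $(n!)^{1-o(1)}$ permutations of $[n]$, and a single class can contain $2^{\Theta(n^2)}$ increasing tableaux with entries in $[n]$.
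Behind both results is a collapse theorem: after multiplication by a suitable fixed word, $K$-Knuth equivalence sees only the restrictions of a word to prescribed intervals of the alphabet.
The proofs rest on a criterion for a letter to be absorbed by a permutation.
\end{abstract}
\maketitle

\section{Introduction}

Thomas and Yong~\cite{TYjdt} introduced a jeu de taquin for increasing tableaux that computes the $K$-theory of Grassmannians.
Clifford, Thomas, and Yong~\cite{CTY} did the same for $OG(n,2n+1)$.
Buch and Samuel~\cite{BS} proved that two tableaux are connected by these slides exactly when their reading words are \emph{$K$-Knuth equivalent}, or \emph{weak $K$-Knuth equivalent} in the shifted case.
The classes index bases of the $K$-theoretic Poirier-Reutenauer algebra of Patrias and Pylyavskyy~\cite{PPK} and of its shifted analogue, due to Hamaker, Keilthy, Patrias, Webster, Zhang, and Zhou~\cite{HKPWZZ}.

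Unlike a Knuth class, a $K$-Knuth class may contain several tableaux of straight shape.
The Littlewood-Richardson rules in these papers avoid the difficulty by working with \emph{unique rectification targets}, the tableaux that are alone in their classes.
Much less is known about the other classes.
The closest earlier work is that of Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam~\cite{GMPPRST}.
They computed all classes on at most seven letters, collected invariants, and constructed a class with at least $n!$ tableaux on $2n$ letters.
We show that uniqueness fails about as badly as the total number of tableaux allows.

\begin{thm}\label{t:size}
There are constants $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item Some $K$-Knuth class contains at least $n!/(C\log^2 n)^n$ permutations of $[n]$ and at least $\sqrt{n!}/(C\log^2 n)^n$ standard tableaux with $n$ boxes.
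\item Some $K$-Knuth class contains at least $2^{cn^2}$ increasing tableaux with entries in $[n]$.
\end{enumerate}
Both statements also hold for weak $K$-Knuth classes and shifted tableaux.
\end{thm}

There are only $\sqrt{n!}\,e^{O(\sqrt n)}$ standard tableaux with $n$ boxes, and at most $4^{n^2}$ increasing tableaux with entries in $[n]$.
Hence the logarithms of the bounds in (1) are asymptotically optimal, and the order $n^2$ in (2) is optimal.
For comparison, a Knuth class contains one standard tableau and at most $\sqrt{n!}$ permutations.

Theorem~\ref{t:size} follows from an exact description of a family of classes.
We write $\equiv$ for $K$-Knuth equivalence and $u|_I$ for the subword of $u$ formed by the letters in $I$.

\begin{thm}\label{t:collapse}
Let $d\geq 1$, and divide $[m]$ into intervals $I_1<\dots<I_r$.
There are an order-preserving embedding of $[m]$ into $[n]$, with $n\leq m+(8d+17)r$, and a word $Z$ using each remaining letter once, with the following property.
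If $u$ and $v$ are words on $[m]$ whose restrictions to the $I_j$ have no strictly monotone subsequence of length $d+1$, then
\[
Zu\equiv Zv \quad\Longleftrightarrow\quad u|_{I_j}\equiv v|_{I_j}\ \text{ for all } j.
\]
\end{thm}

In particular, when the intervals are single letters, the class of $Zu$ depends only on which letters occur in $u$.

The collapse does not require a carefully built prefix.
Fix $\alpha,\beta,\gamma>0$ with sum $1$.
Declare each letter of $[n]$, independently, to be \emph{rising}, \emph{falling} or \emph{free} with probabilities $\alpha$, $\beta$ and $\gamma$.
Let $w$ list the falling letters in decreasing order, then the rising letters in increasing order, then the free letters in uniformly random order.
The Robinson-Schensted tableau of $w$ follows the central measure with Thoma parameters $(\alpha;\beta)$~\cite{KV}, a deformation of the Plancherel measure.

\begin{thm}\label{t:random}
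Some collection of $e^{O(n\log\log n)}$ $K$-Knuth classes contains $w$ with probability $1-o(1)$.
Any collection of Knuth classes with this property has at least $n^{\gamma n/2-o(n)}$ members.
\end{thm}

We do not obtain complete invariants for arbitrary words, and we do not determine the complexity of deciding $K$-Knuth equivalence.
The uniform case $\alpha=\beta=0$ of Theorem~\ref{t:random} also remains open.

Section~\ref{s:background} recalls the relations and the facts we use about insertion.
In Section~\ref{s:absorb}, we determine when a permutation absorbs a letter and give a criterion for two adjacent letters to commute.
Section~\ref{s:frames} contains the proofs of Theorems~\ref{t:collapse} and~\ref{t:random}.
In Section~\ref{s:large}, we deduce Theorem~\ref{t:size} and show that Greene's invariants beyond the first are not even approximately preserved.

\section{Hecke insertion and $K$-Knuth equivalence}\label{s:background}

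\subsection{The relations}
A \emph{word} is a finite sequence of positive integers, and a \emph{permutation} is a word with no repeated letter.
A tableau of ordinary or shifted shape is \emph{increasing} if its rows and columns strictly increase.
Its reading word $\row(T)$ lists the rows from bottom to top.
We say that a class contains $T$ if it contains $\row(T)$.

\begin{defn}\cite{BS}
\emph{$K$-Knuth equivalence} is the congruence $\equiv$ on words generated by
\[
xx\equiv x,\qquad xyx\equiv yxy,\qquad bac\equiv bca,\qquad acb\equiv cab
\]
for all letters $x,y$ and $a<b<c$.
\emph{Weak $K$-Knuth equivalence} $\ksw$ is the equivalence relation obtained by also allowing the first two letters of a word to be exchanged.
\end{defn}

The relation $\equiv$ is preserved by the reversal $w\mapsto w^{\rev}$, and by reversing the order of the alphabet, which we call \emph{complementation}.
Let $\lis(w)$ and $\lds(w)$ be the lengths of the longest strictly increasing and strictly decreasing subsequences of $w$.

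\begin{lem}\label{l:inv}\emph{\cite{TYjdt,BS,GMPPRST}}
If $u\equiv v$ and $I$ is an interval, then $u|_I\equiv v|_I$.
Moreover, $\lis(u)=\lis(v)$ and $\lds(u)=\lds(v)$.
\end{lem}

\subsection{Insertion}
Hecke insertion is due to Buch, Kresch, Shimozono, Tamvakis, and Yong~\cite{BKSTY}, and shifted Hecke insertion to Patrias and Pylyavskyy~\cite{PPdual}.
We need only the following properties.

\begin{thm}\label{t:insertion}\emph{\cite{BKSTY,TYlis,BS,PPdual,HKPWZZ}}
Hecke insertion is a bijection $w\mapsto(P(w),Q(w))$ from words of length $\ell$ to pairs consisting of an increasing tableau and a standard set-valued tableau with $\ell$ labels, of the same shape.
The tableau $P(w)$ has the same letters as $w$, and $\row(P(w))\equiv w$.
The tableau $Q(wx)$ is obtained by adding one label to $Q(w)$.
The same holds for shifted Hecke insertion, with shifted tableaux and $\ksw$ in place of $\equiv$; there the labels of $Q(w)$ off the diagonal may be primed.
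\end{thm}

\subsection{The first row and its complement}
To each word $p$ we attach two sets of letters, starting from $R(\emptyset)=C(\emptyset)=\emptyset$.
\begin{itemize}
\item To obtain $R(px)$ from $R(p)$, remove the least element $\geq x$, if there is one, and add $x$.
\item To obtain $C(px)$ from $C(p)$, remove the greatest element $\leq x$, if there is one, and add $x$.
\end{itemize}
Thus $R(p)$ is the first row of $P(p)$, and complementation exchanges $R$ and $C$.
Letters $\geq b$ have no effect on $R(p)\cap[1,b)$, and letters $\leq b$ have no effect on $C(p)\cap(b,\infty)$.
Schensted's argument~\cite{Sch} gives
\begin{equation}\label{e:schensted}
|R(p)\cap[1,j]|=\lis(p|_{[1,j]}),\qquad |C(p)\cap[j,\infty)|=\lds(p|_{[j,\infty)}).
\end{equation}
By Lemma~\ref{l:inv}, both sets are $K$-Knuth invariants.
We identify $R(p)$ with the increasing word on its elements.
The next lemma is one row of Hecke insertion, and we include its short proof.

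\begin{lem}\label{l:bump}
Let $R=R(p)$ and let $x$ be a letter.
If $R$ has an element greater than $x$ and $y$ is the least one, then $Rx\equiv y\,R(px)$.
Otherwise $Rx\equiv R(px)$.
Consequently, every word $p$ is equivalent to a word ending in $R(p)$.
\end{lem}

\begin{proof}
The second case is clear.
In the first, write $R=AyB$.
The relation $bca\equiv bac$ moves $x$ to the left past $B$, so $Rx\equiv AyxB$.
If $x\notin R$, the relation $acb\equiv cab$ moves $y$ to the left past $A$, giving $yAxB$.
If $x\in R$, write $A=A'x$.
Then $A'xyxB\equiv A'yxyB\equiv yA'xyB=yR$.
The last assertion follows by induction on the length of $p$.
\end{proof}

\section{Absorption and commutation}\label{s:absorb}

\subsection{Inserting a neighbor}
Our basic move inserts an extra copy of an earlier letter just before a new one.

\begin{lem}\label{l:ghost}
Let $p$ be a word and $b$ a letter.
\begin{enumerate}
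\item If $b\notin R(p)$ and $z$ is the greatest element of $R(p)$ below $b$, then $pzb\equiv pb$.
\item If $b\notin C(p)$ and $z$ is the least element of $C(p)$ above $b$, then $pzb\equiv pb$.
\end{enumerate}
\end{lem}

\begin{proof}
By complementation it suffices to prove (1).
By Lemma~\ref{l:bump}, it suffices to show $Rzb\equiv Rb$ for $R=R(p)$.
If $R$ has no element above $b$, then $R$ ends in $z$, so $Rz\equiv R$.
Otherwise let $y$ be the least element of $R$ above $b$.
Since $b\notin R$, it is also the least element above $z$.
Three applications of Lemma~\ref{l:bump} give
\[
Rzb\equiv yRb\equiv yy\,R(pb)\equiv y\,R(pb)\equiv Rb.\qedhere
\]
\end{proof}

The inserted letter can serve as the middle letter of a Knuth move.
This lets $b$ travel to the right, leaving a trail of extra letters behind it.

\begin{prop}\label{p:absorb}
Let $w=pbx_1\cdots x_\ell$, where $b$ occurs only once in $w$, and put $w_t=px_1\cdots x_t$.
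Suppose that for each $t<\ell$,
\[
R(w_t)\text{ meets }(x_{t+1},b)\text{ if }x_{t+1}<b,\qquad
C(w_t)\text{ meets }(b,x_{t+1})\text{ if }x_{t+1}>b.
\]
Then $wb\equiv w$.
\end{prop}

\begin{proof}
We construct words $p_0=p,p_1,\dots,p_\ell$, none containing $b$, such that
\[
pbx_1\cdots x_t\equiv p_tb,\quad
R(p_t)\cap[1,b)=R(w_t)\cap[1,b),\quad
C(p_t)\cap(b,\infty)=C(w_t)\cap(b,\infty).
\]
Suppose $p_t$ has been constructed, and let $x=x_{t+1}$.
By complementation we may assume $x<b$.
Let $z$ be the greatest element of $R(p_t)$ below $b$.
The hypothesis gives $x<z<b$, so Lemma~\ref{l:ghost} and a Knuth move yield
\[
p_tbx\equiv p_tzbx\equiv p_tzxb.
\]
Set $p_{t+1}=p_tzx$.
Since $z\in R(p_t)$, we have $R(p_tz)=R(p_t)$.
The effect of $x$ on the part of $R$ below $b$ depends only on that part, so the condition on $R$ persists.
The condition on $C$ persists because $z$ and $x$ are less than $b$.

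Finally, $w\equiv p_\ell b$, and so $wb\equiv p_\ell bb\equiv w$.
\end{proof}

\begin{thm}\label{t:descent}
For a permutation $w$ and a letter $b$, we have $wb\equiv w$ if and only if $b\in R(w)\cap C(w)$.
\end{thm}

\begin{proof}
Necessity holds because $b\in R(wb)\cap C(wb)$ and both sets are invariants.
Conversely, let $b\in R(w)\cap C(w)$ and write $w=pbx_1\cdots x_\ell$.
As $b$ occurs once, no $x_{t+1}$ removes it from $R$ or from $C$.
If $x_{t+1}<b$, this means that $R(pbx_1\cdots x_t)$ meets $[x_{t+1},b)$.
That set agrees with $R(w_t)$ below $b$, and it does not contain $x_{t+1}$, which has not yet occurred.
Hence $R(w_t)$ meets $(x_{t+1},b)$.
The case $x_{t+1}>b$ is symmetric, so Proposition~\ref{p:absorb} applies.
\end{proof}

\begin{remark}
Theorem~\ref{t:descent} fails for words with repeated letters.
For $w=32123$ we have $R(w)=C(w)=\{1,2,3\}$.
However, $w$ and $w2$ have different products in the $0$-Hecke monoid, where the $K$-Knuth relations hold.
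\end{remark}

\subsection{Commuting two letters}
A Knuth move exchanges adjacent letters $a<c$ when a letter of intermediate value stands next to them.
For $K$-Knuth equivalence, two possibly distant letters can do this job together.

\begin{thm}\label{t:commute}
Let $a<c$ be letters that do not occur in the words $p$ and $s$.
If each of the sets
\[
R(p)\cup C(s^{\rev})\qquad\text{and}\qquad C(p)\cup R(s^{\rev})
\]
meets $(a,c)$, then $pacs\equiv pcas$.
When $s$ is empty, this condition is also necessary.
\end{thm}

\begin{proof}
Suppose $R(p)$ meets $(a,c)$, and let $z$ be its greatest element below $c$.
By Lemma~\ref{l:ghost}, $pca\equiv pzca\equiv pzac$.
The last word ends in $c$, so
\[
paca\equiv pcac\equiv pca.
\]
By complementation, $paca\equiv pac$ if $C(p)$ meets $(a,c)$.
By reversal, $acas\equiv cas$ if $C(s^{\rev})$ meets $(a,c)$, and $acas\equiv acs$ if $R(s^{\rev})$ meets $(a,c)$.
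Under the hypothesis, both $pacs$ and $pcas$ are therefore equivalent to $pacas$.

Now suppose $R(p)$ misses $(a,c)$.
Then $c\in R(pac)$ but $c\notin R(pca)$, so $pac\not\equiv pca$.
The case of $C(p)$ is symmetric.
\end{proof}

\begin{ex}
For $p=45317$ we have $R(p)=\{1,5,7\}$ and $C(p)=\{1,3,7\}$.
Both sets meet $(2,6)$, so $4531726\equiv 4531762$.
The insertion tableaux of these permutations are
\[
\begin{ytableau} 1&2&6\\ 3&5&7\\ 4\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau} 1&2&6\\ 3&5\\ 4&7\end{ytableau}\ .
\]
Thus $K$-Knuth equivalence is strictly coarser than Knuth equivalence even on permutations.
\end{ex}

\section{Frames}\label{s:frames}

\subsection{Keeping $R$ and $C$ well supplied}
Divide the alphabet into consecutive intervals $J_1<\dots<J_k$, which we call \emph{blocks}.

\begin{defn}
A word $q$ is \emph{$d$-bounded} if $\lis(q|_{J_j})\leq d$ and $\lds(q|_{J_j})\leq d$ for all $j$.
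A \emph{$d$-frame} is a permutation $Y=\delta\rho$, where $\delta$ is decreasing, $\rho$ is increasing, and each of $\delta$ and $\rho$ has at least $d+2$ letters in every block.
\end{defn}

Every subword of a $d$-bounded word is $d$-bounded.

\begin{lem}\label{l:frame}
If $Y$ is a $d$-frame and $q$ is $d$-bounded, then $R(Yq)$ and $C(Yq)$ meet every block.
\end{lem}

\begin{proof}
Let $\rho_j$ be the number of letters of $\rho$ in $J_1\cup\dots\cup J_j$.
By~\eqref{e:schensted}, $R(Yq)$ has at least $\rho_j$ elements in these blocks.
This settles $j=1$.
For $j>1$, it suffices to show that every increasing subsequence of $Yq$ in $J_1\cup\dots\cup J_{j-1}$ has fewer than $\rho_j$ letters.

Such a subsequence uses at most one letter of $\delta$.
Let $J_i$ contain its last letter from $\rho$, taking $i=1$ if there is none.
Its letters from $q$ lie in $J_i,\dots,J_{j-1}$, with at most $d$ in each block.
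Since $\rho_j-\rho_i\geq(j-i)(d+2)$ and $i<j$, its length is at most
\[
1+\rho_i+(j-i)d\leq \rho_j+1-2(j-i)<\rho_j.
\]

For $C$, let $\delta_j$ be the number of letters of $\delta$ in $J_j\cup\dots\cup J_k$.
The set $C(Yq)$ has at least $\delta_j$ elements in these blocks.
Consider a decreasing subsequence in $J_{j+1}\cup\dots\cup J_k$.
It uses at most one letter of $\rho$.
Let $J_i$ contain its last letter from $\delta$, taking $i=k$ if there is none.
Its length is at most $\delta_i+1+(i-j)d<\delta_j$, and~\eqref{e:schensted} again applies.
\end{proof}

\begin{thm}\label{t:local}
Let $Y$ be a $d$-frame.
Let $u$ and $v$ be $d$-bounded permutations of the same set of letters, none of which occurs in $Y$.
If $u$ and $v$ have the same restriction to $J_j\cup J_{j+1}$ for every $j<k$, then $Yu\equiv Yv$.
\end{thm}

\begin{proof}
We can transform $u$ into $v$ by adjacent transpositions, each exchanging letters $a<c$ that appear in different orders in $u$ and $v$.
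By hypothesis, an entire block lies between $a$ and $c$.
These transpositions do not change the restriction to any block, so all intermediate words are $d$-bounded.
If $q$ is the part of the current word before $a$ and $c$, then $R(Yq)$ and $C(Yq)$ meet $(a,c)$ by Lemma~\ref{l:frame}.
Hence each transposition is a $K$-Knuth equivalence by Theorem~\ref{t:commute}.
\end{proof}

\subsection{Words with repeated letters}
Theorem~\ref{t:commute} applies only to letters that occur once.
To handle arbitrary words, we add to the frame some letters that remain absorbable however the word continues.

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
Build an alphabet from $4r-3$ blocks.
Each block receives $d+2$ letters for $\delta$ and $d+2$ letters for $\rho$.
In addition, the block $J_{4j-3}$ contains $I_j$ as a subinterval, and for $j<r$ the block $J_{4j-1}$ contains one further letter $b_j$.
The blocks of even index contain only letters of the frame $Y=\delta\rho$.
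Put
\[
Z=Y\,b_{r-1}\cdots b_2b_1.
\]
The alphabet has $n=m+(4r-3)(2d+4)+r-1\leq m+(8d+17)r$ letters.

Let $q$ be a $d$-bounded word on $I_1\cup\dots\cup I_r$.
We claim that
\begin{equation}\label{e:marker}
Zqb_j\equiv Zq\qquad\text{for } 1\leq j<r.
\end{equation}
Apply Proposition~\ref{p:absorb} to $w=Zq$ and $b=b_j$.
The word $b_{r-1}\cdots b_1q$ is $d$-bounded, so each $w_t$ consists of $Y$ followed by a $d$-bounded word.
By Lemma~\ref{l:frame}, $R(w_t)$ meets $J_{4j-2}$ and $C(w_t)$ meets $J_{4j}$.
Every letter following $b_j$ in $w$ lies either below $J_{4j-2}$ or above $J_{4j}$.
The hypotheses of the proposition therefore hold, which proves~\eqref{e:marker}.

Now take $a\in I_i$ and $c\in I_j$ with $i<j$.
Since $a<b_i<c$, we have
\[
Zqac\equiv Zqb_iac\equiv Zqb_ica\equiv Zqca.
\]
Thus, after the prefix $Z$, adjacent letters of a $d$-bounded word may be exchanged whenever they come from different intervals.
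The word remains $d$-bounded, so we may repeat this to obtain
\[
Zu\equiv Z\,u|_{I_1}\cdots u|_{I_r},\qquad Zv\equiv Z\,v|_{I_1}\cdots v|_{I_r}.
\]
If $u|_{I_j}\equiv v|_{I_j}$ for all $j$, it follows that $Zu\equiv Zv$.
The converse is Lemma~\ref{l:inv}, since each $I_j$ is an interval containing no letter of $Z$.
\end{proof}

\begin{cor}\label{c:support}
For every $r$ there are an $r$-element set $S\subset[26r]$ and a permutation $Z$ on letters of $[26r]\setminus S$ such that
\[
Zu\equiv Zv\qquad\text{and}\qquad uZ^{\rev}\equiv vZ^{\rev}
\]
whenever $u$ and $v$ are words on $S$ in which the same letters occur.
\end{cor}

\begin{proof}
Take $d=1$ and singleton intervals in Theorem~\ref{t:collapse}.
The second equivalence follows from the first by reversal.
\end{proof}

\subsection{Random permutations}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Write $w=\delta\rho u$, where $u$ lists the free letters.
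Let $L=\lceil\log^3n\rceil$ and $d=\lceil5\sqrt L\,\rceil$.
Divide $[n]$ into blocks of sizes between $L$ and $2L$.

By the Chernoff bound, a given block has at least $\frac12\min(\alpha,\beta)L$ rising letters, and at least that many falling letters, except with probability $e^{-\Omega(L)}$.
For large $n$ this number exceeds $d+2$.
A uniform permutation of at most $2L$ letters has a monotone subsequence of length $d$ with probability at most
\[
2\binom{2L}{d}\frac1{d!}\leq2\left(\frac{2e^2L}{d^2}\right)^d\leq 2\left(\frac{2e^2}{25}\right)^d=e^{-\Omega(\sqrt L)}.
\]
There are at most $n$ blocks.
Hence, with probability $1-o(1)$, the word $\delta\rho$ is a $d$-frame and $u$ is $d$-bounded.

On this event, Theorem~\ref{t:local} shows that the class of $w$ is determined by the types of the letters and by the restrictions of $u$ to the sets $J_j\cup J_{j+1}$.
These sets have at most $4L$ elements each, and their sizes sum to at most $2n$.
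The number of possibilities is therefore at most $3^n(4L)^{2n}=e^{O(n\log\log n)}$.

For the second assertion, condition on the types and let $m$ be the number of free letters.
A Knuth class of permutations of $m$ letters has at most $\sqrt{m!}$ elements, so each value of $P(u)$ has probability at most $1/\sqrt{m!}$.
By the bijective Pieri rules for multiplying a tableau by a row or a column~\cite{Ful}, $P(u)$ is determined by $P(\delta\rho u)$ and the shapes of $P(\rho u)$ and $P(u)$.
There are $e^{O(\sqrt n)}$ choices for these shapes.
Thus each Knuth class contains $w$ with conditional probability at most $e^{O(\sqrt n)}/\sqrt{m!}$.
Since $m=\gamma n+o(n)$ with probability $1-o(1)$, the result follows.
\end{proof}

\section{Large classes}\label{s:large}

\subsection{Permutations and standard tableaux}

\begin{proof}[Proof of Theorem~\ref{t:size}(1)]
Let $g=\lceil\log n\rceil$, $r=\lfloor n/(g^2+8g+17)\rfloor$ and $m=rg^2$.
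Divide $[m]$ into $r$ intervals of size $g^2$.
On each interval fix a permutation with $\lis=\lds=g$, such as the reading word of a standard $g\times g$ tableau.

Apply Theorem~\ref{t:collapse} with $d=g$.
As $u$ ranges over the shuffles of these $r$ permutations, the words $Zu$ are all equivalent.
Appending the unused letters of $[n]$ in increasing order makes them permutations of $[n]$ and preserves the equivalence.
Their number is
\[
\frac{m!}{(g^2)!^{\,r}}\geq\left(\frac{m}{eg^2}\right)^{m}.
\]
Since $n-m=O(n/\log n)$, we have $m\log m=n\log n-O(n)$.
The number of shuffles is thus at least $n!/(C\log^2n)^n$ for a suitable $C$.

Each of these permutations is Knuth equivalent to the reading word of its Robinson-Schensted tableau.
A tableau of shape $\lambda$ arises from $f^\lambda$ permutations, and $f^\lambda\leq\sqrt{n!}$ because $\sum_\lambda(f^\lambda)^2=n!$.
This gives the bound for standard tableaux.

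The same permutations lie in one weak $K$-Knuth class.
The shifted Knuth relations are among the weak $K$-Knuth relations, so this class contains their Sagan-Worley insertion tableaux~\cite{Sag,Wor}.
Let $g^\lambda$ be the number of standard shifted tableaux of shape $\lambda$.
Each such tableau arises from $2^{n-\ell(\lambda)}g^\lambda$ permutations, and $\sum_\lambda2^{n-\ell(\lambda)}(g^\lambda)^2=n!$.
Hence each arises from at most $2^{n/2}\sqrt{n!}$ permutations, and the shifted bound follows after enlarging $C$.
\end{proof}

\subsection{Increasing tableaux}

\begin{proof}[Proof of Theorem~\ref{t:size}(2)]
Let $r=\lfloor n/26\rfloor$ and $h=\lfloor r/4\rfloor$, and take $S$ and $Z$ from Corollary~\ref{c:support}.
Let $\lambda$ be the $h\times h$ square in the ordinary case, and the shifted staircase $\{(i,j):1\leq i\leq j\leq h\}$ in the shifted case.

Fill each box $(i,j)$ of $\lambda$ with either $2(i+j)$ or $2(i+j)-1$.
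Every such filling is increasing and has entries in $[r]$, which we identify with $S$ in increasing order.
There are at least $2^{h^2/2}$ fillings.
Some family $\mathcal U$ of at least $2^{h^2/2-r}$ of them all use the same set of letters.

Fix a standard tableau $Q_0$ of shape $\lambda$.
By Theorem~\ref{t:insertion}, each $U\in\mathcal U$ corresponds to a word $u_U$ with $P(u_U)=U$ and $Q(u_U)=Q_0$.
By Corollary~\ref{c:support}, the distinct words $u_UZ^{\rev}$ are all $K$-Knuth equivalent.
Their insertion tableaux therefore lie in one $K$-Knuth class in the ordinary case, and in one weak $K$-Knuth class in the shifted case.

The recording tableau of $u_UZ^{\rev}$ is obtained by adding $|Z|\leq n$ labels to $Q_0$.
Each label lies in one of at most $n^2$ boxes and may be primed, so at most $(2n^2)^n$ recording tableaux occur.
Since insertion is injective, the number of distinct insertion tableaux is at least
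\[
\frac{2^{h^2/2-r}}{(2n^2)^n}\geq2^{cn^2}
\]
for a suitable $c>0$ and all large $n$.
\end{proof}

The upper bound $4^{n^2}$ quoted in the introduction holds because an increasing tableau with entries in $[n]$ is determined by a chain of $n$ shapes inside an $n\times n$ square.

\begin{remark}
The homomorphism of~\cite{HKPWZZ} from the shifted $K$-theoretic Poirier-Reutenauer algebra to quasisymmetric functions sends a class to the sum of the functions $K_{\lambda(T)}$ over its tableaux $T$.
By Theorem~\ref{t:size}, the image of one basis element on at most $n$ letters can have $2^{cn^2}$ terms, counted with multiplicity.
\end{remark}

\subsection{Greene's invariants}
Let $G_k(w)$ be the largest size of a union of $k$ increasing subsequences of a permutation $w$.
By Greene's theorem~\cite{Gre}, this is the number of boxes in the first $k$ rows of $P(w)$.
The number $G_1$ is a $K$-Knuth invariant, but the others can vary linearly within a class.

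\begin{cor}
For every $r$ there are $K$-Knuth equivalent permutations $w$ and $w'$ of length at most $26r$ such that $G_k(w)-G_k(w')\geq r-3k$ for all $k\geq2$.
\end{cor}

\begin{proof}
In Corollary~\ref{c:support}, let $u$ and $v$ list $S$ in increasing and decreasing order, and put $w=Zu$ and $w'=Zv$.
The subsequences $\rho$ and $u$ show that $G_k(w)\geq|\rho|+r$.
The letters of $w'$ outside $\rho$ form the three decreasing sequences $\delta$, $b_{r-1}\cdots b_1$ and $v$.
Hence $G_k(w')\leq|\rho|+3k$.
\end{proof}

\end{document}
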